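\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\setminus}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1. #2.}\par\smallskip}
\newenvironment{claimproof}{\par\noindent\emph{Proof of claim.}}{\hfill$\diamond$\par\medskip}
\DeclareMathOperator{\dom}{dom}

\title{A rainbow blow-up lemma with optimal local boundedness}
\author{Claude}
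\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ehard, Glock and Joos showed that an edge-coloured quasirandom graph on $n$ vertices contains a rainbow copy of any bounded-degree graph $H$ on at most $n$ vertices, provided that the colour classes are slightly smaller than the trivial limit and have bounded maximum degree. We prove that the colour classes may have maximum degree $e^{-O(\Delta)}n$, where $\Delta=\Delta(H)$ is allowed to grow with $n$. This is best possible up to the constant in the exponent. For proper colourings, it shows that the trivial limit is asymptotically correct up to maximum degree of order $\log n$, and we show that it fails beyond this order. If $H$ has bounded degeneracy, we can even allow its maximum degree to be polynomial in $n$.

These results follow from a rainbow blow-up lemma whose parameters do not depend on the number of clusters. We give applications to cyclic packings, orthogonal double covers and harmonious labellings.
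\end{abstract}

\maketitle

\section{Introduction}

We investigate which local condition an edge-colouring must satisfy if barely more than $e(H)$ colours are to force a rainbow copy of a sparse graph $H$. Here a subgraph is \emph{rainbow} if no colour is repeated on it. A colouring is \emph{(globally) $k$-bounded} if every colour class has at most $k$ edges, and \emph{locally $\Lambda$-bounded} if every colour class has maximum degree at most $\Lambda$. Transversals in arrays, cyclic decompositions and several graph labelling problems can all be expressed in these terms. Throughout, $H$ has at least one edge.

A rainbow copy of $H$ needs $e(H)$ colours, so the best global bound one can hope for in $K_n$ is about $\binom n2/e(H)$. For bounded-degree spanning graphs, the order of magnitude has long been known. Albert, Frieze and Reed~\cite{AFR} treated Hamilton cycles. B\"ottcher, Kohayakawa and Procacci~\cite{BKP} showed that the bound $n/(51\Delta^2)$ suffices for all graphs of maximum degree $\Delta$, and Sudakov and Volec~\cite{SV} showed that this is tight up to the constant. Glock and Joos~\cite{GJ} proved a blow-up lemma for $o(n)$-bounded colourings.

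The asymptotically optimal global bound has been reached under additional local assumptions. Montgomery, Pokrovskiy and Sudakov~\cite{MPS} embedded trees with $(1-o(1))n/\Lambda$ edges in locally $\Lambda$-bounded colourings, for constant $\Lambda$. Kim, K\"uhn, Kupavskii and Osthus~\cite{KKKO} obtained Hamilton cycles and $F$-factors, and indeed approximate decompositions into these, in locally $n/\log^{O(1)}n$-bounded colourings; see also~\cite{MPS2}. For \emph{almost} spanning matchings and paths, Chakraborti, Christoph, Hunter, Montgomery and Petrov~\cite{CCHMP} removed the local assumption. For general $H$, the strongest result we are aware of is due to Ehard, Glock and Joos. For complete graphs it reads as follows.

\begin{theorem}[\cite{EGJ}]\label{thm:EGJ}
Fix $\gamma>0$ and $\Delta,\Lambda\in\bN$, and let $n$ be large. If $H$ has at most $n$ vertices and $\Delta(H)\le\Delta$, then $H$ has a rainbow copy in every locally $\Lambda$-bounded and globally $(1-\gamma)\binom n2/e(H)$-bounded colouring of $K_n$.
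\end{theorem}

We remove the requirement that $\Lambda$ and $\Delta$ are constant, and find the right relation between them.

\begin{theorem}\label{thm:simple}
For every $\gamma\in(0,1)$ there is $\lambda>0$ such that the following holds for all $n,\Delta\in\bN$. If $H$ has at most $n$ vertices and $\Delta(H)\le\Delta$, then $H$ has a rainbow copy in every locally $\lambda^\Delta n$-bounded and globally $(1-\gamma)\binom n2/e(H)$-bounded colouring of $K_n$.
\end{theorem}

Thus for fixed $\Delta$ a linear local bound suffices. Even for Hamilton cycles and triangle factors, this removes the logarithmic factor from~\cite[Corollary~1.2]{KKKO}. For proper colourings, $\Delta$ may be as large as a small multiple of $\log n$. The next result shows that neither statement can be improved substantially. Its first part is a simple variant of the constructions in~\cite{SV}.

\begin{prop}\label{prop:sharp}\leavevmode
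\begin{enumerate}[label={\rm(\alph*)}]
\item If $\Delta\ge2$ and $\Delta+1$ divides $n$, then $K_n$ has a globally $(\frac n{\Delta+1}+1)$-bounded colouring without a rainbow $K_{\Delta+1}$-factor.
\item Let $m$ be large, let $n\ge m$, and let $H$ be a $\Delta$-regular graph on $m$ vertices, where $6\sqrt{\log m}\le\Delta\le2\sqrt m$. Then $K_n$ has a locally $\lceil n/m\rceil$-bounded and globally $\frac{600\log m}{\Delta}\binom n2/e(H)$-bounded colouring without a rainbow copy of $H$.
\end{enumerate}
\end{prop}

In (a) we have $\binom n2/e(H)=(n-1)/\Delta$. So when $\gamma$ is small, the local condition cannot be dropped for any $\Delta\ge2$. Taking $m\approx e^{(1-\gamma)\Delta/600}$ in (b) shows that the local bound in Theorem~\ref{thm:simple} must decay exponentially in $\Delta$. Taking $m=n$ shows that the conclusion can fail for proper colourings once $\Delta\ge600\log n/(1-\gamma)$.

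\subsection{Main result}

Our main theorem applies to quasirandom host graphs, and all its parameters may depend on $n$. As in~\cite{EGJ}, an $n$-vertex graph $G$ is \emph{$(\eps,d)$-quasirandom} if all its degrees are $(d\pm\eps)n$ and any two disjoint sets $S,S'$ of at least $\eps n$ vertices are joined by $(d\pm\eps)|S||S'|$ edges.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $d,\gamma\in(0,1]$ and $\Delta,k,n\in\bN$. Let $H$ be a graph on at most $n$ vertices with $\Delta(H)\le\Delta$. Suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item $\eps\le\big((\gamma d)^\Delta/(2\Delta)\big)^C$, or
\item $H$ is $k$-degenerate and $\eps\le\big((\gamma d)^k/(2\Delta\log n)\big)^C$.
\end{enumerate}
Then $H$ has a rainbow copy in every locally $\eps n$-bounded and globally $(1-\gamma)e(G)/e(H)$-bounded colouring of an $(\eps,d)$-quasirandom graph $G$ on $n$ vertices.
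\end{theorem}

Case (i) contains the main theorem of~\cite{EGJ}, and it gives Theorem~\ref{thm:simple} with $\lambda=(\gamma/2)^C$. Case (ii) covers, for instance, all planar graphs whose maximum degree is at most a small power of $n$. Some polynomial restriction on the degree is needed even for trees~\cite{SV}.

By letting $\gamma$ tend to $1$, we also find the right global bound for degrees above $\log n$.

\begin{cor}\label{cor:large}
There is $\delta>0$ such that the following holds for large $n$ and $\log n\le\Delta\le n^\delta$. If $H$ has at most $n$ vertices and $\Delta(H)\le\Delta$, then $H$ has a rainbow copy in every locally $n^{0.99}$-bounded and globally $\delta n\log n/\Delta^2$-bounded colouring of $K_n$.
\end{cor}

Indeed, put $1-\gamma=2\delta\log n/\Delta$ in Theorem~\ref{thm:main}(i) and note that $\gamma^\Delta\ge n^{-4\delta}$. Under its local assumption, Corollary~\ref{cor:large} gains a factor of order $\log n$ over~\cite{BKP}. By Proposition~\ref{prop:sharp}(b) with $m=n$, it is tight up to the constant for every $\Delta$-regular spanning graph.

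We deduce Theorem~\ref{thm:main} from a rainbow version of the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}. To state it, we need some definitions. For sets $S,S'\subseteq V(G)$, which may intersect, let $e(S,S')$ be the number of pairs $(u,v)\in S\times S'$ with $uv\in E(G)$. Let $e^\alpha(S,S')$ count those pairs for which $uv$ has colour $\alpha$. A pair $(W,W')$ of equal or disjoint sets is \emph{$(\eps,d)$-super-regular} if
\begin{itemize}
\item $e(S,S')=(d\pm\eps)|S||S'|$ for all $S\subseteq W$, $S'\subseteq W'$ with $|S|\ge\eps|W|$, $|S'|\ge\eps|W'|$;
\item every vertex of $W$ has $(d\pm\eps)|W'|$ neighbours in $W'$, and vice versa.
\end{itemize}
Let $(X_i)_{i\in[r]}$ and $(V_i)_{i\in[r]}$ be partitions of $V(H)$ and $V(G)$ into \emph{clusters} with $|X_i|=|V_i|$. For $x\in X_i$ we write $V_x:=V_i$. The clusters $V_x$ and $V_y$ are \emph{linked} whenever $xy\in E(H)$; a cluster may be linked to itself. We call $(H,G,(X_i),(V_i))$ an \emph{$(\eps,d)$-super-regular blow-up instance} if all linked pairs are $(\eps,d)$-super-regular. The \emph{load} of a colour $\alpha$ is
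\begin{equation}\label{eq:load}
\ell(\alpha):=\sum_{xy\in E(H)}\frac{e^\alpha(V_x,V_y)}{d|V_x||V_y|}.
\end{equation}
Finally, $H$ is \emph{$(a,q)$-degenerate} if $V(H)$ has a partition $P_1,\dots,P_q$ in which every vertex of $P_j$ has at most $a$ neighbours in $P_1\cup\dots\cup P_j$. Every graph is $(\Delta(H),1)$-degenerate.

\begin{lemma}[Rainbow blow-up lemma]\label{lem:main}
There is an absolute constant $C_0$ such that the following holds for all $d,\gamma\in(0,1]$, all $a,q,\Delta,r,n\in\bN$ and $\eps\le\big((\gamma d)^a/(2q\Delta)\big)^{C_0}$. Let $(H,G,(X_i)_{i\in[r]},(V_i)_{i\in[r]})$ be an $(\eps,d)$-super-regular blow-up instance and let $c$ be an edge-colouring of $G$. Suppose that
\begin{enumerate}[label={\rm(\roman*)}]
\item $H$ is $(a,q)$-degenerate, $\Delta(H)\le\Delta$, and at least half of the vertices of each $X_i$ have degree at most $a$;
\item $|V_i|=(1\pm\eps)n$ for all $i\in[r]$;
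\item $c$ is locally $\eps n$-bounded and $\ell(\alpha)\le1-\gamma$ for every colour $\alpha$.
\end{enumerate}
Then $H$ has a rainbow embedding $\phi$ into $G$ with $\phi(x)\in V_x$ for all $x\in V(H)$.
\end{lemma}

With $a=\Delta$ and $q=1$, this contains the blow-up lemma of~\cite{EGJ}. The bound on $\eps$ has the same shape as in S\'ark\"ozy's quantitative version of the uncoloured lemma~\cite{Sar}, except that it does not involve $r$.

\section{Applications}\label{sec:apps}

The reductions in this section are those of~\cite{MPS} and~\cite{EGJ}. A \emph{cyclic $H$-packing} of $K_n$ is a copy of $H$ on $\bZ_n$ whose $n$ translates are edge-disjoint. Given an abelian group $\Gamma$, the graph $H$ is \emph{$\Gamma$-harmonious} if there is an injection $f\colon V(H)\to\Gamma$ for which the sums $f(x)+f(y)$ over the edges $xy$ are distinct.

\begin{theorem}\label{thm:apps}
Let $0<\gamma\le1/2$, and let $H$ be a $k$-degenerate graph on at most $n$ vertices with $\Delta(H)\le\Delta$. Suppose that $(2\Delta\gamma^{-k}\log n)^{4C}\le n$, with $C$ as in Theorem~\ref{thm:main}.
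\begin{enumerate}[label={\rm(\alph*)}]
\item If $e(H)\le(1-\gamma)n/2$, then $K_n$ has a cyclic $H$-packing.
\item If $e(H)\le(1-\gamma)n$, then $H$ is $\Gamma$-harmonious for every abelian group $\Gamma$ of order $n$.
\item If $e(H)\le(1-\gamma)n$ and $n$ is a power of $2$, then $K_n$ contains $n$ copies of $H$ such that no edge lies in three of them and no two of them share two edges.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Theorem~\ref{thm:main}(ii) with $d=1$, $\eps=n^{-1/2}$ and $\gamma/2$ in place of $\gamma$. For (a), colour the edge $uv$ on $\bZ_n$ with $\{u-v,v-u\}$, and delete the edges with $u-v=n/2$. The colouring is locally $2$-bounded, its classes are orbits of size $n$, and the translates of a rainbow copy are edge-disjoint. For (b), colour the edge $uv$ on $\Gamma$ with $u+v$. This colouring is proper, hence $n/2$-bounded. For (c), apply (b) to $\Gamma=\bZ_2^j$ and take all translates of the rainbow copy. Translations preserve colours. An edge of colour $z$ lies in either no translate or exactly two, and these two differ by $z$.
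\end{proof}

In~\cite{EGJ} these statements are proved for constant $\Delta$ and $\gamma$. We obtain polynomial $\Delta$ and polynomially small $\gamma$ when $k$ is constant, and we can allow $k$ of order $\log n$ when $\gamma$ is constant. For trees, exact results are known for large $n$: see~\cite{Ringel} for cyclic decompositions, and~\cite{MP} for harmonious labellings of bounded-degree trees.

\section{Proof overview}

The main obstacle is that union bounds are not available. If $\eps$ is constant, a colour class may consist of a bounded number of large stars. In a random embedding procedure, such a colour misbehaves with constant probability. We cannot postpone the affected vertices to a later stage with few colours in reserve, because they may need almost all of the colours at them.

We therefore first make the problem local (Section~\ref{sec:local}). We repeatedly halve all clusters of $G$ and $H$ at random, until they have size about $1/\eps$. The local lemma shows that super-regularity and all loads can be preserved. Afterwards there may be very many clusters, but each vertex or colour interacts with only $\eps^{-O(1)}$ others. Repeated halving by the local lemma has been used for other problems by Alon~\cite{Alon} and by Loh and Sudakov~\cite{LS}.

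Next we set aside a few buffer vertices, as in~\cite{KSS}, and embed the rest of $H$ in many thin layers, in the spirit of R\"odl's nibble~\cite{Rodl} (Section~\ref{sec:approx}). Each unused vertex or colour carries the reciprocal of its probability of having survived so far. This makes the weights of potential extensions behave like martingales; compare the online matching algorithm in~\cite{BSVW}. As in~\cite{EGJ}, we discard atypical candidates and control the codegrees of colours. However, we do not split the colours among the layers, and our notion of typicality is fixed in advance. For this reason errors merely add up, which is what yields a single exponential in $\Delta$.

Finally, we embed the buffer vertices by perfect matchings in a sparse random set of candidates from which all colour conflicts have been deleted (Section~\ref{sec:proof}).

\section{Preliminaries}

\subsection{Notation}

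We write $x=y\pm z$ for $|x-y|\le z$, and logarithms are natural. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. We put $\deg^\alpha(v,S):=e^\alpha(\{v\},S)$. For $Y\subseteq V(H)$, let $\ell(\alpha,Y)$ be the part of the sum~\eqref{eq:load} that comes from edges meeting $Y$.

\subsection{Probabilistic tools}

We use the standard inequalities of Chernoff, Hoeffding, Bernstein, Azuma and McDiarmid, and the Lov\'asz local lemma (see~\cite{AS}) in the following form. Consider finitely many events of probability at most $p$, each determined by at most $N$ members of a family of independent random variables. If each variable is used by at most $N$ events and $epN^2\le1$, then with positive probability no event occurs.

The next two lemmas are variants of known inequalities; compare~\cite{KST} and~\cite{KV}, respectively.

\begin{lemma}\label{lem:slice}
Partition a finite set into blocks, and form $S$ by choosing independently from each block a uniformly random subset of prescribed size. Suppose that exchanging two elements $i,j$ of the same block changes $f(S)$ by at most $b_i+b_j$. Then $\pr[|f-\ex f|\ge t]\le2\exp(-t^2/(8\sum_i b_i^2))$.
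\end{lemma}

\begin{proof}
Reveal whether $i\in S$ in order of decreasing $b_i$. Given the past, the distributions conditioned on $i\in S$ and on $i\notin S$ can be coupled by exchanging $i$ with a later element of its block. So the martingale difference at $i$ is at most $2b_i$, and Azuma's inequality applies.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $(\xi_i)$ be finitely many independent random variables with finite ranges. Let $g=\sum_I g_I$, where $I$ runs over sets of at most three indices and $g_I\ge0$ is a function of $\xi_I:=(\xi_i)_{i\in I}$. Suppose that the \emph{partial expectations} $\sum_{I\supseteq J}\ex[g_I\mid\xi_J]$ are at most $\nu$ for all $J\ne\emptyset$ and all values of $\xi_J$. Then $\pr[g>3(\ex g+27j^3\nu)]\le e^{-j}$ for all $j\in\bN$.
\end{lemma}

\begin{proof}
Let $L$ be a set of at most $3j$ indices. Grouping the sets $I$ according to $I\cap L$ gives $\ex[g\mid\xi_L]\le\ex g+27j^3\nu$. For $i<j$, expand $g^i$ and condition each product on the variables occurring in it. This gives $\ex g^{i+1}\le(\ex g+27j^3\nu)\ex g^i$. Now apply Markov's inequality to $g^j$.
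\end{proof}

\subsection{Conflict-free rounding}

Let $(\xi_y)_{y\in Y}$ be finitely many independent random variables with disjoint finite supports. The possible values of $\xi_y$ are the \emph{moves} of $y$. Each move $m$ has a set $R(m)$ of \emph{resources}, and two moves \emph{conflict} if they share a resource.

A \emph{linear statistic} is a function $f\ge0$ on moves. We put $\bar f:=\sum_y\ex f(\xi_y)$ and $\|f\|:=\max f$. A \emph{quadratic statistic} is a function $g\ge0$ on ordered pairs of moves of distinct elements. We put $\bar g:=\sum_{y\ne y'}\ex g(\xi_y,\xi_{y'})$, and we let $\|g\|$ be the largest of all the numbers
\[
g(m,m'),\qquad \sum_{y'}\ex g(m,\xi_{y'}),\qquad \sum_y\ex g(\xi_y,m').
\]
A statistic \emph{involves} $y$ if it is non-zero at some argument containing a move of $y$.

\begin{lemma}\label{lem:round}
Let $k$ be a large integer and $0<h_0\le k^{-9}$. Suppose that every move has at most $k$ resources, and that $\sum_y\pr[\rho\in R(\xi_y)]\le h_0$ for every resource $\rho$. Consider a family of statistics, each involving at most $e^k$ elements, such that each element is involved in at most $e^k$ of them. Suppose also that the moves of each element conflict with moves of at most $e^k$ other elements. Then one can choose a move $m_y$ of each $y\in Y$ so that no two of them conflict and
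\[
\Big|\sum_y f(m_y)-\bar f\Big|\le k^{10}\Big(h_0\bar f+\frac{\|f\|}{h_0}\Big),\qquad
\sum_{y\ne y'}g(m_y,m_{y'})\le k^{10}(\bar g+\|g\|)
\]
for all linear statistics $f$ and quadratic statistics $g$ in the family.
\end{lemma}

\begin{proof}
Let $N:=k^4$ and $j:=10k$. For each $y$, take a list $\xi_{y,1},\dots,\xi_{y,N}$ of independent copies of $\xi_y$. In expectation, a fixed move conflicts with at most $Nkh_0$ entries of the lists.

The number of conflicts between the list of $y$ and the other lists has expectation at most $N^2kh_0\le1$, and its partial expectations are at most $1$. By Lemma~\ref{lem:poly}, it is less than $N$ with probability at least $1-e^{-j}$. In that case, let $m_y$ be the first entry of the list of $y$ that conflicts with no entry of another list.

For quadratic $g$, we have $\sum g(m_y,m_{y'})\le\sum_{y\ne y'}\sum_{i,i'}g(\xi_{y,i},\xi_{y',i'})$. The right-hand side has expectation $N^2\bar g$ and partial expectations at most $2N\|g\|$. By Lemma~\ref{lem:poly}, it obeys the required bound with probability at least $1-e^{-j}$.

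For linear $f$, Bernstein's inequality gives $\sum_y f(\xi_{y,1})=\bar f\pm k(h_0\bar f+\|f\|/h_0)$ with probability at least $1-2e^{-j}$. Moreover,
\[
\sum_y|f(m_y)-f(\xi_{y,1})|\le\sum_{y\ne y'}\sum_{i,i'}f(\xi_{y,i})\,\one[\xi_{y,1}\text{ conflicts with }\xi_{y',i'}].
\]
The right-hand side has expectation at most $N^2kh_0\bar f$. Its partial expectations are $O(N\|f\|)$: fixing entries of two lists determines the pair $\{y,y'\}$, and if entries of only one list are fixed, then summing over the other list costs a factor of at most $Nkh_0\le1$. By Lemma~\ref{lem:poly}, it is $O(k^9h_0\bar f+k^7\|f\|)$ with probability at least $1-e^{-j}$.

Each of these bad events is determined by at most $2e^{2k}$ lists, and each list is used by $O(e^{2k})$ events. The local lemma completes the proof.
\end{proof}

\section{Localising the instance}\label{sec:local}

From now until the end of the proof of Lemma~\ref{lem:main}, we fix an instance as in that lemma. We may assume that $a\le\Delta$. Since $G$ has an edge, we have $\eps n\ge1$. Let $A$ be a large absolute integer, let $K_0$ be an integer that is large in terms of $A$, and put
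\[
K:=\max\{K_0,\lceil q\Delta(\gamma d)^{-a}\rceil\},\qquad \beta:=K^{-20},\qquad \tau:=K^{-A},\qquad \mu:=\tau^{20}.
\]
If $C_0$ is large, then $\eps\le\mu^{120}$. The assumptions on the instance become weaker as $\eps$ grows, so we may assume that $\eps=\mu^{120}$. We write $x\lesssim y$ or $x=O^*(y)$ if $|x|\le K^{O(1)}y$, where the exponent does not depend on $A$. In particular, $\tau^\delta$ beats any such factor for fixed $\delta>0$ once $A$ is large.

A \emph{resource} is now a vertex of $G$ or a colour. In the \emph{incidence graph} of an instance, each $x\in V(H)$ is joined to its neighbours in $H$, to the vertices of $V_x$, and to all colours that appear between $V_x$ and $V_y$ for some $y\in N_H(x)$. Suppose that all clusters have size at most $2D$, where $D\ge1/\eps$, and that all loads are at most $1$. Every non-zero term of~\eqref{eq:load} is then at least $1/(4D^2)$, and therefore
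\begin{equation}\label{eq:inc}
\text{the incidence graph has maximum degree at most $D^3$.}
\end{equation}

\begin{lemma}\label{lem:local}
The partitions can be refined to a blow-up instance in which every new cluster $V_x$ lies in the old one and, for some $D\in[1/\eps,2/\eps)$, the following hold.
\begin{enumerate}[label={\rm(L\arabic*)}]
\item\label{L1} All clusters have size $(1\pm2\eps)D$, and at least a third of the vertices in each cluster of $H$ have degree at most $a$.
\item\label{L2} Every linked pair $(W,W')$ is $(\mu^3,d)$-super-regular, and $\deg^\alpha(u,W')\le\mu^3D$ for all $u\in W$ and all colours $\alpha$.
\item\label{L3} $\ell(\alpha)\le1-\gamma+\mu$ for all colours $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(u,v):=\one[uv\in E(G)]-d$. For a linked pair $(W,W')$, let $Q(W,W')$ be the average of $g(u,v)g(u,v')g(u',v)g(u',v')$ over $u,u'\in W$ and $v,v'\in W'$. The \emph{densities} of an instance are the numbers
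\[
\frac{e(\{u\},W')}{|W'|},\qquad \frac{\deg^\alpha(u,W')}{|W'|},\qquad d^\alpha(W,W'):=\frac{e^\alpha(W,W')}{|W||W'|},\qquad Q(W,W')
\]
for linked $(W,W')$, $u\in W$ and colours $\alpha$, together with the proportion of vertices of degree at most $a$ in each cluster of $H$.

\step{1}{Halving once}
Suppose that all clusters have size between $D/2$ and $2D$ for some $D\ge1/\eps$, and that all loads are at most $1$. Split every cluster of $G$ and of $H$, independently and uniformly at random, into a first half and a second half of sizes $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$, where $s$ is its size. Pair up the corresponding halves of $X_i$ and $V_i$. Linked halves come from linked clusters. We show that, with positive probability, every density changes by at most $D^{-1/3}$ and every load grows by at most $D^{-1/11}$.

Each density is the average of a $[-1,1]$-valued function over a product of at most four clusters. Replace each factor by a specified half. The expectation of the new average is within $O(1/D)$ of the old one, and an exchange of two vertices alters it by $O(1/D)$. By Lemma~\ref{lem:slice}, it deviates from the old average by more than $D^{-1/3}$ with probability $\exp(-\Omega(D^{1/3}))$.

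Now fix a colour $\alpha$. Condition on a splitting of the clusters of $G$ for which none of the densities $d^\alpha$ deviates in this way. For $xy\in E(H)$, the probability that $x$ and $y$ are assigned to given halves $W_1\subseteq V_x$ and $W_2\subseteq V_y$ is $(1+O(1/D))|W_1||W_2|/(|V_x||V_y|)$. So the new load has expectation at most $(1+O(1/D))\ell(\alpha)$. Moving $x$ to the other half changes the new load by at most
\[
b_x:=\frac1d\sum_{y\in N_H(x)}\min\{2D^{-1/3},\,5d^\alpha(V_x,V_y)\}.
\]
We have $\sum_x b_x^2\le(2\Delta D^{-1/3}/d)\cdot10\ell(\alpha)\le D^{-1/4}$. By Lemma~\ref{lem:slice}, the probability that no density $d^\alpha$ deviates but the load grows by more than $D^{-1/11}$ is at most $\exp(-D^{1/20})$.

A colour that does not appear on a pair needs no events for that pair. By~\eqref{eq:inc}, each bad event is determined by the splittings of $D^{O(1)}$ clusters, and each splitting is used by $D^{O(1)}$ events. Hence the local lemma applies.

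\step{2}{Iterating}
Apply Step~1 with $D=n,n/2,\dots$, and stop when $D<2/\eps$. After $j$ steps the clusters have size $(1\pm\eps)n2^{-j}\pm1$. The errors form geometric series. In total, the densities change by $O(\eps^{1/3})$ and the loads grow by $O(\eps^{1/11})\le\mu$. In particular, the loads stay below $1$. This proves \ref{L1}, \ref{L3} and the degree conditions in~\ref{L2}.

Initially, $|\sum_{S\times S'}g|\le\eps|W||W'|$ for all subsets $S,S'$ of a linked pair. Fixing $u',v'$ in the definition of $Q$ then shows that $Q\le4\eps$. So $Q=O(\eps^{1/3})$ at the end. Two applications of the Cauchy--Schwarz inequality give $|\sum_{S\times S'}g|\le Q^{1/4}|W||W'|\le\mu^9|W||W'|$ for every final linked pair, and \ref{L2} follows.
\end{proof}

From now on we work with the instance given by Lemma~\ref{lem:local}. The letters $Z$ and $W$ denote corresponding clusters of $H$ and $G$. As $D\le2K^{2400A}$ and $K\ge K_0$, any quantity of the form $D^{O(1)}$ is at most $e^{K/3}$.

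\begin{lemma}\label{lem:layers}
There is a partition of $V(H)$ into \emph{layers} $Y_1,\dots,Y_T$ and a \emph{buffer} $B=Y_{T+1}$, where $T\le K^6/\tau$, such that for all clusters $Z$ and colours $\alpha$ the following hold.
\begin{enumerate}[label={\rm(Y\arabic*)}]
\item\label{Y1} Two vertices of the same layer are at distance at least $6$, and two vertices of $B$ are at distance at least $3$. Each vertex of $Y_s$, $s\le T+1$, has at most $a$ neighbours in $Y_1\cup\dots\cup Y_{s-1}$.
\item\label{Y2} $|Y_s\cap Z|\le2\tau|Z|$ and $\ell(\alpha,Y_s)\le3\tau$ for all $s\le T$.
\item\label{Y3} $\beta|Z|/4\le|B\cap Z|\le2\beta|Z|$ and $\ell(\alpha,B)\le3\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Greedily partition $V(H)$ into $(\Delta+1)^5$ classes in which all distances are at least $6$. Independently, give each vertex a uniformly random label from $[1/\tau]$, and mark each vertex of degree at most $a$ with probability $\beta$. Let $B$ consist of the marked vertices with no other marked vertex within distance $2$. Divide $V(H)\sm B$ into layers according to class, label and the part $P_j$ of the $(a,q)$-degenerate partition. Order the layers so that $j$ is non-decreasing. Then \ref{Y1} holds.

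By \ref{L2} we have $\ell(\alpha,\{x\})\le\mu^2$, and $\sum_x\ell(\alpha,\{x\})\le2$. By Hoeffding's inequality, the set of vertices with a given label violates a given bound in \ref{Y2} with probability at most $e^{-K}$. The same holds for the set of marked vertices and the load bound in~\ref{Y3}. The expectation of $|B\cap Z|$ lies between $0.3\beta|Z|$ and $\beta|Z|$. This variable depends on $O(\Delta^2D)$ marks, each of which has effect $O(\Delta^2)$. By McDiarmid's inequality, it violates \ref{Y3} with probability at most $e^{-K}$. By~\eqref{eq:inc}, the local lemma applies.
\end{proof}

\section{Approximate Embedding Lemma}\label{sec:approx}

In this section we embed $H-B$, while keeping a well-distributed fractional assignment of the buffer vertices. For a weight function $w$ on pairs, we write $w(S,P)$ for the sum of $w$ over $S\times P$.

\begin{lemma}[Approximate Embedding Lemma]\label{lem:approx}
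There are a rainbow embedding $\phi$ of $H-B$ with $\phi(x)\in V_x$, and weights $w(x,v)\ge0$ for $x\in B$ and unused $v\in V_x$, with the following properties. If $w(x,v)>0$, then adding $x\mapsto v$ to $\phi$ gives a rainbow embedding. Moreover, for all corresponding clusters $Z,W$, writing $W^\circ$ for the set of unused vertices of $W$ and $b:=|W^\circ|=|B\cap Z|$, we have:
\begin{enumerate}[label={\rm(\Roman*)}]
\item\label{I} $w(x,v)\le3K/b$, $w(x,W^\circ)=1\pm\tau^{1/4}$ and $w(B\cap Z,v)=1\pm\tau^{1/4}$ for all $x\in B\cap Z$ and $v\in W^\circ$;
\item\label{II} if $W^\circ$ is partitioned into $P,P'$ with $|P||P'|\ge b^2/K^2$, then $\sum_{x\in B\cap Z}w(x,P)w(x,P')\ge|P||P'|/(2b)$;
\item\label{III} for every colour $\alpha$, the total weight (over all clusters) of the pairs $(x,v)$ whose addition uses $\alpha$ is at most $8K\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form $H^*$ from $H$ by adding, for each $x\in B$, a \emph{twin} $x^*$ with the same neighbours as $x$, and put $V_{x^*}:=V_x$. Twins are never embedded; they serve only to prove~\ref{II}. Order $V(H^*)$ by listing $Y_1,\dots,Y_{T+1}$ and then the twins. Every vertex has at most $a$ earlier neighbours. Write $Y_{\le t}:=Y_1\cup\dots\cup Y_t$. All maps below send each vertex $x$ of their domain into $V_x$.

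\step{1}{Admissible maps}
Let $U=(u_1,\dots,u_j)$, with $0\le j\le a+2$, be a tuple of vertices from clusters linked to $W$. Let $N(U,W)$ be the set of $v\in W$ for which $u_1v,\dots,u_jv$ are edges of $j$ different colours. We call $U$ \emph{typical for $W$} if $|N(U,W)|=(1\pm\mu)^jd^j|W|$.

For $z\in V(H^*)$, let $\cF_z$ consist of the sets $F_1\cup F_2$, where $F_1$ is an initial segment of the list of earlier neighbours of $z$, and $F_2$ is a set of at most two neighbours of $z$. A partial map $\chi$ on $V(H^*)$ is \emph{admissible} if the tuple $(\chi(y))_{y\in F}$ is typical for $V_z$ whenever $F\in\cF_z$ and $F\subseteq\dom\chi$. Restrictions of admissible maps are admissible. By~\ref{L2}, so is every map defined on at most one vertex.

\begin{claim}\label{cl:ext}
Let $\chi$ be admissible with domain $Y_{\le t}\cup S$, where $t\le T$ and $|S|\le2$, and let $y\notin\dom\chi$. Then $\chi\cup\{y\mapsto u\}$ is admissible for all but $O^*(\mu D)$ vertices $u\in V_y$.
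\end{claim}

\begin{claimproof}
There are $O^*(1)$ pairs $(z,F)$ with $y\in F\in\cF_z$ and $F\sm\{y\}\subseteq\dom\chi$. Fix one, and write $F=F_1\cup F_2$ as above. Then $F\sm\{y\}\in\cF_z$. This is clear if $y\notin F_1$. If $y\in F_1$, then $F\sm\{y\}$ consists of all neighbours of $z$ in $Y_{\le t}$, which form an initial segment of its earlier neighbours, and a subset of $S$.

So the image $U=(u_1,\dots,u_j)$ of $F\sm\{y\}$ is typical for $V_z$, and $j\le a+1$. Let $N:=N(U,V_z)$; note that $|N|\ge\mu^3|V_z|$. By~\ref{L2}, all but $2\mu^3|V_y|$ vertices $u\in V_y$ have $(d\pm\mu^3)|N|$ neighbours in $N$. Again by~\ref{L2}, at most $j\mu^3D|N|$ pairs $(u,v)\in V_y\times N$ satisfy $c(uv)=c(u_iv)$ for some $i$. Hence all but $\mu D$ vertices $u$ lie in at most $j\mu^2|N|$ such pairs. If $u$ has both properties, then $(U,u)$ is typical, since $\mu^3+j\mu^2\le\mu d$.
\end{claimproof}

\step{2}{Weights}
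A \emph{state} is a pair $(\phi,M)$. Here $\phi$ is an admissible rainbow embedding of an induced subgraph of $H$, and $M$ is a function on resources that is $0$ on those used by $\phi$ and at least $1$ on all others.

A \emph{configuration} is a map $\psi$ defined on one or two vertices of $H^*$. In a given state, let $S(\psi):=\dom\psi\sm\dom\phi$. Let $E(\psi)$ be the set of edges of $H^*$ that meet $S(\psi)$ and lie inside $S(\psi)\cup\dom\phi$. We call $\psi$ \emph{feasible} if
\begin{itemize}
\item $\psi$ agrees with $\phi$ on their common domain, and $\phi\cup\psi$ is admissible;
\item $\phi\cup\psi$ maps all edges in $E(\psi)$ to edges of $G$;
\item the colours of these edges and the vertices $\psi(x)$, $x\in S(\psi)$, are all distinct and unused.
\end{itemize}
In that case, let $R(\psi)$ be the set of these colours and vertices, and put
\[
w(\psi):=d^{-|E(\psi)|}\prod_{x\in S(\psi)}|V_x|^{-1}\prod_{\rho\in R(\psi)}M(\rho).
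\]
Otherwise put $w(\psi):=0$. A \emph{move} of an unembedded vertex $y$ is a feasible configuration with domain $\{y\}$. \emph{Making} the move $m$ means adding it to $\phi$ and setting $M$ to $0$ on $R(m)$. A superscript $m$ refers to the resulting state.

\step{3}{The induction hypothesis}
We construct states $(\phi_t,M_t)$ with $\dom\phi_t=Y_{\le t}$ for $0\le t\le T$, starting with $M_0\equiv1$. A subscript $t$ refers to the state at time $t$.

We monitor four kinds of \emph{tests}. A test consists of a set of \emph{terms} and a set $I$ of \emph{exempt} resources. Each term $\psi$ has a weight $\omega(\psi)$, and the \emph{value} $\Phi$ of the test is the sum of these weights.
\begin{enumerate}[label={\rm(T\arabic*)}]
\item\label{T1} Let $U=(u_1,\dots,u_j)$ be typical for $W$. The terms are the vertices $v\in N(U,W)$, and $I=\emptyset$. We put $R(v):=\{v,c(u_1v),\dots,c(u_jv)\}$ and $\omega(v):=d^{-j}|W|^{-1}\prod_{\rho\in R(v)}M(\rho)$.
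\item\label{T2} Let $v\in W$ and $s\le T+1$. The terms are the configurations $x\mapsto v$ with $x\in Y_s\cap Z$. We put $I=\{v\}$ and $\omega=w/M(v)$, and we denote the value by $\Phi(v,s)$.
\item\label{T3} Let $\alpha$ be a colour and $s\le T+1$. The terms are the configurations that map an edge of $H$ whose later end is in $Y_s$ to an edge of colour $\alpha$. We put $I=\{\alpha\}$ and $\omega=w/M(\alpha)$, and we denote the value by $\Phi(\alpha,s)$.
\item\label{T4} Let $v,v'\in W$ be distinct. The terms are the configurations $\{x\mapsto v,\,x^*\mapsto v'\}$ with $x\in B\cap Z$. We put $I=\{v,v'\}$ and $\omega=|W|w/(M(v)M(v'))$, and we denote the value by $\Phi(v,v')$.
\end{enumerate}
Infeasible terms have weight $0$. A test is \emph{active} at time $t$ if its exempt resources are unused and, for \ref{T2} and \ref{T3}, $s>t$. At time $0$, tests of kind \ref{T1} have value $(1\pm\mu)^j$, all other tests have value at most $1$, and
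\begin{equation}\label{eq:init}
\Phi_0(v,s)=\frac{|Y_s\cap Z|}{|W|},\qquad \Phi_0(\alpha,s)\le\ell(\alpha,Y_s),\qquad \sum_s\Phi_0(\alpha,s)\le\ell(\alpha).
\end{equation}

A term of kind \ref{T2}--\ref{T4} is \emph{near} a vertex $z$ if $z$ is within distance $2$ of its domain in $H^*$. Terms of kind \ref{T1} are near no vertex. By~\ref{Y1}, a term is near at most one vertex of each layer, and it is near $O(\Delta^2)$ vertices in total. Put $\delta_s(\psi):=\tau^{1/2}$ if $\psi$ is near a vertex of $Y_s$, and $\delta_s(\psi):=\tau^{7/4}$ otherwise. Define
\[
\theta_t^+(\psi):=\prod_{s=t+1}^T(1+\delta_s(\psi)),\qquad \theta_t^-(\psi):=\prod_{s=t+1}^T(1-\delta_s(\psi)),\qquad \eta:=\tau^{1/3}.
\]
Then $1-\eta\le\theta_t^-\le1\le\theta_t^+\le1+\eta$. For \ref{T1}, both products are $1\pm2K^6\tau^{3/4}$.

We also need to bound codegrees. Let $x\in V(H)$, $v\in V_x$ and $y\in N_H(x)$. For a colour $\alpha$, define
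\[
\pi_t^y(v,\alpha):=\begin{cases}\one[\phi_t(y)v\text{ is an edge of colour }\alpha]&\text{if }y\in Y_{\le t},\\ \beta^{-2}\deg^\alpha(v,V_y)/D&\text{otherwise.}\end{cases}
\]
This is at most $1$. Put $\pi_t(x,v,\alpha):=\sum_{y\in N_H(x)}\pi_t^y(v,\alpha)$, and put $\pi_t(x,v,u):=\one[u=v]$ for $u\in V(G)$. Thus $\pi_t(x,v,\rho)\ge1$ whenever $\rho$ is a resource of the move $x\mapsto v$. For distinct resources $\rho,\rho'$, let
\[
\kappa_t(\rho,\rho'):=\frac1D\sum_{x\in V(H)}\sum_{v\in V_x}\pi_t(x,v,\rho)\,\pi_t(x,v,\rho').
\]

We prove the following statement $\mathbf S(t)$ by induction.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{Sa} Every unused resource $\rho$ satisfies $1/M_t(\rho)=1-(1\pm2\eta)\sum_{s\le t}\Phi_0(\rho,s)\pm2t\tau^6$.
\item\label{Sb} Every active test satisfies, with sums over its terms,
\[
\sum\theta_t^+\omega_t\le\sum\theta_0^+\omega_0+t\tau^8\qquad\text{and}\qquad\sum\theta_t^-\omega_t\ge\sum\theta_0^-\omega_0-t\tau^8.
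\]
\item\label{Sc} $\kappa_t(\rho,\rho')\le(t+1)\tau^{18}$ for all distinct resources $\rho,\rho'$.
\end{enumerate}
For $t=0$, only \ref{Sc} needs an argument. If $\rho'$ is a colour, then $\pi_0(x,v,\rho')\lesssim\mu$ by~\ref{L2}, while $D^{-1}\sum_{x,v}\pi_0(x,v,\rho)\lesssim1$ by \ref{L1} and~\ref{L3}. So $\kappa_0\lesssim\mu$. For two vertices, $\kappa_t$ is zero.

Now suppose that $\mathbf S(t)$ holds. By~\ref{Sc}, we have $\kappa_t\le\tau^{10}$. By~\ref{Sb}, all active tests satisfy
\begin{equation}\label{eq:val}
\Phi_t=(1\pm\eta)\Phi_0\pm\tau^6,\qquad\text{and}\qquad \Phi_t=1\pm\tau^{0.7}\ \text{ for kind \ref{T1}}.
\end{equation}
By \ref{Sa}, \eqref{eq:init}, \ref{L3} and \ref{Y3}, we have $1/M_t(\alpha)\ge\gamma-4\eta$ and $1/M_t(v)\ge\beta/4-3\eta$ for unused colours $\alpha$ and unused vertices $v$. Hence
\begin{equation}\label{eq:M}
(M_t(\alpha)/d)^a\le2K\qquad\text{and}\qquad M_t(v)\le5/\beta.
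\end{equation}
At time $t$, and also after one move of a vertex of $Y_{t+1}$, every configuration has $|E(\psi)|\le2a+1$. So $w(\psi)\lesssim D^{-|S(\psi)|}$. Similarly, each term of kind \ref{T1}, \ref{T2} or \ref{T4} has weight $O^*(1/D)$.

\begin{claim}\label{cl:norm}
For each $y\in Y_{t+1}$, the moves of $y$ at time $t$ have total weight $1\pm\tau^{2/3}$.
\end{claim}

\begin{claimproof}
The image $U$ of the earlier neighbours of $y$ is typical for $V_y$. If $\phi_t\cup\{y\mapsto u\}$ is admissible, then $w_t(y\mapsto u)$ is the weight of $u$ in the test \ref{T1} for $U$ and $V_y$, taken to be $0$ if $u\notin N(U,V_y)$. Now use Claim~\ref{cl:ext} and~\eqref{eq:val}.
\end{claimproof}

\step{4}{The effect of a single move}
Let $t<T$ and $Y:=Y_{t+1}$. In this step and the next, we omit the subscript $t$. For $y\in Y$, let $\xi_y$ be a random move of $y$, chosen with probability proportional to its weight. By \eqref{eq:M} and Claim~\ref{cl:norm}, each move has probability at most $\beta^{-2}/(2D)$.

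Put $h(\rho):=\sum_{y\in Y}\pr[\rho\in R(\xi_y)]$. If $\rho$ is unused, then the moves of vertices of $Y$ that contain $\rho$ have total weight exactly $M(\rho)\Phi(\rho,t+1)$. Together with \ref{Y2} and \eqref{eq:init}--\eqref{eq:M}, this gives
\begin{equation}\label{eq:h}
h(\rho)=(1\pm2\tau^{2/3})M(\rho)\Phi(\rho,t+1)\le h_0:=\tau/\beta^2.
\end{equation}
For distinct resources $\rho,\rho'$, we have
\begin{equation}\label{eq:codeg}
\sum_{y\in Y}\pr[\rho,\rho'\in R(\xi_y)]\lesssim\kappa(\rho,\rho')\le\tau^{10}.
\end{equation}
In the next two claims we consider a test that is active at time $t$ and, if it is of kind \ref{T2} or \ref{T3}, has $s>t+1$. We call such a test \emph{relevant}.

\begin{claim}\label{cl:spread}
For each resource $\rho\notin I$, the terms with $\rho\in R(\psi)$ have total weight $O^*(\tau^{10})$. For each move $m$ of a vertex $z\in Y$, we have $\sum_{\psi\text{ near }z}\omega^m(\psi)\lesssim\mu$.
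\end{claim}

\begin{claimproof}
For \ref{T1}, at most $(a+2)\mu^3D$ terms contain $\rho$, by~\ref{L2}. For \ref{T2} and \ref{T4}, at most $D\sum_{v\in I}\kappa(v,\rho)$ terms do. For \ref{T3}, if $\rho\in R(\psi)$ and $\rho\ne\alpha$, then $\pi(x,\psi(x),\rho)\ge1$ for some $x\in S(\psi)$. For fixed unembedded $x$ and $v\in V_x$, the terms with $\psi(x)=v$ have total weight $O^*(\pi(x,v,\alpha)/D)$. So the total weight in question is $O^*(\kappa(\alpha,\rho))$.

For the second statement, only $O(\Delta^2)$ terms of a test \ref{T2} or \ref{T4} are near $z$. For \ref{T3}, the terms near $z$ belong to $O(\Delta^3)$ edges of $H$. After the move, such an edge has either one embedded end or none. By~\ref{L2}, it has at most $\mu^3D$ feasible terms, each of weight $O^*(D^{-1})$, in the first case. In the second case, it has at most $2\mu^3D^2$ terms, each of weight $O^*(D^{-2})$.
\end{claimproof}

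\begin{claim}\label{cl:mart}
If $\psi$ is near $z\in Y$, then $\ex[\omega^{\xi_z}(\psi)]=(1\pm3\tau^{2/3})\omega(\psi)$. If moreover $z\notin\dom\psi$, then $\omega^m(\psi)\lesssim\omega(\psi)$ for all moves $m$ of $z$.
\end{claim}

\begin{claimproof}
Suppose first that $z\in\dom\psi$. Then the test is of kind \ref{T3}, and only $m=(z\mapsto\psi(z))$ can give $\psi$ positive weight. By definition, $\psi$ is feasible if and only if $m$ is a move and $\psi$ is feasible after $m$ is made. In that case $\omega(\psi)=w(m)\omega^m(\psi)$, and we conclude by Claim~\ref{cl:norm}.

Now let $z\notin\dom\psi$. An infeasible $\psi$ stays infeasible, so assume that $\psi$ is feasible. A move of $z$ adds at most two edges to $E(\psi)$, which gives the second statement. The neighbours of $z$ in $\dom(\phi\cup\psi)$ form a member of $\cF_z$, so their image $U$ is typical for $V_z$. Let $\omega_U(u)$ be the weight of $u$ in the test \ref{T1} for $U$ and $V_z$, taken to be $0$ if $u\notin N(U,V_z)$.

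Call $u\in V_z$ \emph{exceptional} if $\phi\cup\psi\cup\{z\mapsto u\}$ is not admissible, or if $R(\psi)$ contains $u$ or the colour of an edge from $u$ to $U$. By Claim~\ref{cl:ext} and~\ref{L2}, there are $O^*(\mu D)$ exceptional vertices. For every other $u$, the definitions give
\[
w(z\mapsto u)\,\omega^{z\mapsto u}(\psi)=\omega(\psi)\,\omega_U(u),
\]
where the left-hand side is $0$ if $z\mapsto u$ is not a move. Indeed, the edges from $u$ to $U$ are precisely the edges of the move and the new edges of $\psi$. For exceptional $u$, both sides are $O^*(\omega(\psi)/D)$. Summing over $u$ and using \eqref{eq:val} and Claim~\ref{cl:norm} proves the claim.
\end{claimproof}

\step{5}{Embedding a layer}
We apply Lemma~\ref{lem:round} to $(\xi_y)_{y\in Y}$ with $k:=K^3$ and $h_0$ as in~\eqref{eq:h}. The statistics are specified below. There will be at most eight for each relevant test, and one for each pair $\rho,\rho'$ with a common neighbour in the incidence graph; for all other pairs, $\kappa$ is always zero. Attach each statistic to a vertex of $W$ in case \ref{T1}, to an exempt resource in cases \ref{T2}--\ref{T4}, and to $\rho$ in the last case. By~\eqref{eq:inc}, only $D^{O(a)}\le e^{O(K^2)}$ statistics are attached to any one resource. Each of them involves only vertices within bounded distance of that resource in the incidence graph. Also, vertices with conflicting moves are at distance at most $2$ in this graph. So the hypotheses of Lemma~\ref{lem:round} hold.

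Let $(m_y)_{y\in Y}$ be the resulting moves, and let $\phi_{t+1}$ be $\phi$ together with all of them. This is a rainbow embedding, because $Y$ is independent and the moves do not conflict. It is admissible, because no member of any $\cF_z$ contains two vertices of $Y$. For every resource $\rho$ that is still unused, put
\[
M_{t+1}(\rho):=M(\rho)/(1-h(\rho)).
\]
Then $1/M_{t+1}(\rho)=1/M(\rho)-h(\rho)/M(\rho)$. So \eqref{eq:val} and \eqref{eq:h} give part \ref{Sa} of $\mathbf S(t+1)$.

\smallskip\noindent\emph{Checking \ref{Sc}.}
Fix $\rho\ne\rho'$, and put $\pi^y(v,u):=0$ for $u\in V(G)$. Each $x$ has at most one neighbour $y\in Y$. If it has one, the part of $\pi(x,v,\rho)\pi(x,v,\rho')$ that changes in this round has the form
\[
p'\,\pi^y(v,\rho)+p\,\pi^y(v,\rho')+\pi^y(v,\rho)\pi^y(v,\rho'),
\]
where $p,p'\in[0,\Delta]$ do not change. The last summand is zero once $y$ is embedded. Let $\sigma$ be the current contribution to $\kappa$ of the first two summands, over all $x$ and $v$. For a move $m$ of $y$, let $f(m)$ be the contribution of those summands that belong to $y$ after $m$ is made. Then $\|f\|\lesssim\mu$ by~\ref{L2}. Also $\bar f\le\sigma/2$, since each move has probability at most $\beta^{-2}/(2D)$. Lemma~\ref{lem:round} gives
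\[
\kappa_{t+1}\le\kappa-\sigma+\sum_y f(m_y)\le\kappa-\sigma+2\bar f+O^*(\mu/\tau)\le\kappa+\tau^{18}.
\]

\smallskip\noindent\emph{Checking \ref{Sb}.}
Fix a relevant test, and let $\theta$ be $\theta^+_{t+1}$ or $\theta^-_{t+1}$. Call a term \emph{near} if it is near a vertex of $Y$, and \emph{far} otherwise. We show that if the test is still active at time $t+1$, then
\begin{align}
\sum_{\psi\text{ far}}\theta\,\omega_{t+1}&=(1\pm\tau^{7/4})\sum_{\psi\text{ far}}\theta\,\omega\pm\tau^8/2,\label{eq:far}\\
\sum_{\psi\text{ near}}\theta\,\omega_{t+1}&=(1\pm\tau^{1/2})\sum_{\psi\text{ near}}\theta\,\omega\pm\tau^8/2.\label{eq:near}
\end{align}
By the definition of $\theta_t^+$ and $\theta_t^-$, this implies part \ref{Sb} of $\mathbf S(t+1)$.

Consider the far terms. Those of weight zero keep weight zero and may be ignored. For the others, $E(\psi)$ is unchanged. Admissibility is also preserved, since no member of any $\cF_z$ meets both $Y$ and $\dom\psi$. Say that a move \emph{hits} $\psi$ if it has a resource in $R(\psi)\sm I$, and let $N_\psi$ be the number of chosen moves that hit $\psi$. Put $h_\psi:=\sum_{\rho\in R(\psi)\sm I}h(\rho)\lesssim\tau$. Then $\theta(\psi)\omega_{t+1}(\psi)=\widetilde\omega(\psi)\one[N_\psi=0]$, where
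\[
\widetilde\omega(\psi):=\theta(\psi)\omega(\psi)\prod_{\rho\in R(\psi)\sm I}(1-h(\rho))^{-1}=\big(1+h_\psi+O^*(\tau^2)\big)\theta(\psi)\omega(\psi).
\]
Let $f(m)$ be the total $\widetilde\omega$-weight of the far terms hit by $m$. Let $g(m,m')$ be the total $\widetilde\omega$-weight of those hit by both $m$ and $m'$. Since $\one[N_\psi=0]=1-N_\psi\pm N_\psi(N_\psi-1)$, the left-hand side of~\eqref{eq:far} equals
\[
\sum\widetilde\omega-\sum_y f(m_y)\pm\sum_{y\ne y'}g(m_y,m_{y'}).
\]
By Claim~\ref{cl:spread} and~\eqref{eq:h}, we have $\|f\|,\|g\|\lesssim\tau^{10}$ and $\bar g\le\sum\widetilde\omega(\psi)h_\psi^2$. By \eqref{eq:codeg} and inclusion--exclusion, $\bar f=\sum\widetilde\omega(\psi)(h_\psi+O^*(\tau^{10}))$. So by Lemma~\ref{lem:round}, the last display equals
\[
\sum\widetilde\omega(\psi)\big(1-h_\psi+O^*(\tau^2)\big)+O^*(\tau^9)=\big(1+O^*(\tau^2)\big)\sum_{\psi\text{ far}}\theta\,\omega+O^*(\tau^9).
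\]
This proves~\eqref{eq:far}.

Now let $\psi$ be near $z\in Y$. The other vertices of $Y$ are not near $\psi$, so their moves can affect $\psi$ only by using its resources. Hence $\omega_{t+1}(\psi)=0$ if one of these moves has a resource in $R^{m_z}(\psi)\sm I$, and otherwise $\omega_{t+1}(\psi)=(1+O^*(\tau))\omega^{m_z}(\psi)$. For a move $m$ of $z$, define
\[
f(m):=\sum_{\psi\text{ near }z}\theta(\psi)\omega^m(\psi),\qquad g(m,m'):=\sum_{\psi\text{ near }z}\theta(\psi)\omega^m(\psi)\,\one[R(m')\text{ meets }R^m(\psi)\sm I].
\]
Then the left-hand side of \eqref{eq:near} equals $(1+O^*(\tau))\sum f(m_y)\pm2\sum g(m_y,m_{y'})$. Claims~\ref{cl:spread} and~\ref{cl:mart} give $\|f\|\lesssim\mu$ and $\bar f=(1\pm3\tau^{2/3})\sum_{\psi\text{ near}}\theta\,\omega$. By~\eqref{eq:h}, we have $\bar g\lesssim\tau\bar f$, and both $g(m,m')$ and $\sum_{y'}\ex g(m,\xi_{y'})$ are $O^*(\mu)$.

It remains to bound $\sum_z\ex g(\xi_z,m')$. Fix $\rho\in R(m')\sm I$. The terms that already have $\rho\in R(\psi)$ contribute $O^*(\tau^{10})$, by Claims~\ref{cl:spread} and~\ref{cl:mart}. Any other term can acquire $\rho$ only if $z\notin\dom\psi$ and the image of $z$ is joined in colour $\rho$ to $\psi(x)$ for some neighbour $x\in S(\psi)$ of $z$. By~\ref{L2}, this has probability $O^*(\mu)$. By Claim~\ref{cl:mart}, these terms contribute $O^*(\mu\Phi)=O^*(\mu)$ in total. Thus $\|g\|\lesssim\tau^{10}$, and Lemma~\ref{lem:round} gives~\eqref{eq:near}. This completes the induction.

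\step{6}{Checking \ref{I}--\ref{III}}
Let $\phi:=\phi_T$ and $w(x,v):=w_T(x\mapsto v)$. By \ref{Sa} and~\eqref{eq:init}, every $v\in W^\circ$ has $1/M_T(v)=b/|W|\pm3\eta$. Hence $M_T(v)=(1+O^*(\eta))|W|/b$. Now \eqref{eq:M} gives $w(x,v)\le3K/b$. Claim~\ref{cl:norm} gives the estimate for $w(x,W^\circ)$. Since $w(B\cap Z,v)=M_T(v)\Phi_T(v,T+1)$, the remaining part of \ref{I} follows from \eqref{eq:init} and~\eqref{eq:val}. Likewise, the weight in \ref{III} is $0$ if $\alpha$ is used, and otherwise it is $M_T(\alpha)\Phi_T(\alpha,T+1)\le2K\cdot4\beta$.

For \ref{II}, note that admissibility is symmetric in $x$ and $x^*$, because both come after all their neighbours. So if the term $\{x\mapsto v,\,x^*\mapsto v'\}$ is feasible, its $w$-weight is $w(x,v)w(x,v')$. Hence, for distinct $v,v'\in W^\circ$,
\[
\sum_{x\in B\cap Z}w(x,v)w(x,v')\ge\frac{M_T(v)M_T(v')}{|W|}\Phi_T(v,v')\ge\frac{0.9|W|}{b^2}\Phi_T(v,v').
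\]
By Claim~\ref{cl:ext}, for each $x$ and $v$, the term is feasible at time $0$ for all but $O^*(\mu D)$ choices of $v'$. So $\sum_{P\times P'}\Phi_0(v,v')\ge b|P||P'|/|W|-O^*(\mu D^2)$. As $D^2\lesssim|P||P'|$, it follows from \eqref{eq:val} that $\sum_{P\times P'}\Phi_T(v,v')\ge0.9\,b|P||P'|/|W|$. This proves~\ref{II}.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Apply Lemmas~\ref{lem:local}, \ref{lem:layers} and~\ref{lem:approx}. Call $(x,v)$ a \emph{candidate} if $w(x,v)>0$. The \emph{colours} of a candidate are the at most $a$ colours that its addition to $\phi$ would use. Since $B$ is independent, it suffices to find perfect matchings of candidates between the sets $B\cap Z$ and $W^\circ$ such that no two chosen candidates share a colour.

\step{1}{A weighted Hall condition}
Let $S\subseteq B\cap Z$ and $P\subseteq W^\circ$ satisfy $|S|+|P|=b+1$, and let $s:=\min\{|S|,|P|\}$. We claim that
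\begin{equation}\label{eq:hall}
w(S,P)\ge s/10.
\end{equation}
Let $S'$ and $P'$ be the complements of $S$ and $P$ in $B\cap Z$ and $W^\circ$. Then $|P'|=|S|-1$ and $|S'|=|P|-1$.

Suppose first that $s\le b/(6K)$. If $s=|S|$, then \ref{I} gives $w(x,P)\ge1-\tau^{1/4}-3Ks/b\ge1/3$ for every $x\in S$. The case $s=|P|$ is symmetric.

Now suppose that $s>b/(6K)$. Then $|P||P'|\ge(s-1)b/2\ge b^2/K^2$. By \ref{I}, we have
\[
w(S',P')=w(S',W^\circ)-w(B\cap Z,P)+w(S,P)\le w(S,P)+2\tau^{1/4}b.
\]
So \ref{II} and \ref{I} give
\[
\frac{s-1}4\le\sum_x w(x,P)w(x,P')\le(1+\tau^{1/4})\big(w(S,P)+w(S',P')\big)\le(1+\tau^{1/4})\big(2w(S,P)+2\tau^{1/4}b\big).
\]
This proves~\eqref{eq:hall}.

\step{2}{Sampling candidates}
Let $L:=K^4$. Select each candidate $(x,v)$ independently with probability $Lw(x,v)$, which is at most $1$ by~\ref{I}. We consider two kinds of bad event.

The first is that, in a given pair of clusters, some $S,P$ as in Step~1 are joined by fewer than $Ls/20$ selected candidates. By \eqref{eq:hall} and Chernoff's bound, this has probability at most $\sum_{s\ge1}2b^{2s}e^{-Ls/80}\le e^{-K}$.

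For the second, fix a vertex $z$ that is either in $B$ or an unused vertex of $G$. Let $g$ count the ordered pairs of distinct selected candidates that share a colour and whose first member contains $z$. By~\ref{III}, a fixed candidate shares a colour with at most $8aKL\beta\le K^{-13}$ other selected candidates in expectation. So $\ex g\le2LK^{-13}\le1$, and all partial expectations of $g$ are at most $2$. By Lemma~\ref{lem:poly} with $j=K$, the event $g\ge L/20$ has probability at most $e^{-K}$.

By \eqref{eq:inc} and the local lemma, there is an outcome in which no bad event occurs. Delete every selected candidate that shares a colour with another one. Each vertex loses fewer than $L/20$ candidates. Hence any sets $S,P$ as in Step~1 are still joined by a candidate. By Hall's theorem, the remaining candidates contain the required perfect matchings.
\end{proof}

We now deduce the main theorem, using a single cluster.

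\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add isolated vertices to $H$ so that it has $n$ vertices, and let $V:=V(G)$. As $G$ has an edge, we have $\eps n\ge1$. All disjoint sets $S,S'$ satisfy $e(S,S')=d|S||S'|\pm\eps n^2$. For arbitrary $S,S'$ and a uniformly random subset $U\subseteq V$, we have
\[
e(S,S')=4\,\ex[e(S\cap U,S'\sm U)]=d|S||S'|\pm(4\eps n^2+n).
\]
So $(V,V)$ is $(\eps^{1/4},d)$-super-regular. With $V(H)$ and $V$ as the only clusters, every colour satisfies
\[
\ell(\alpha)=\frac{e(H)\,e^\alpha(V,V)}{dn^2}\le\frac{2(1-\gamma)e(G)}{dn^2}\le1-\gamma',\qquad\text{where }\gamma':=\gamma-\eps/d.
\]

In case (i), let $a:=\Delta$ and $q:=1$. In case (ii), we may assume that $k\le\Delta$. Let $a:=4k$ and $q:=\lfloor\log_2n\rfloor+1$. In every subgraph of $H$, at least half of the vertices have degree at most $a$. Deleting all such vertices repeatedly, and listing the deleted sets in reverse order, shows that $H$ is $(a,q)$-degenerate.

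In both cases $(\gamma')^a\ge\gamma^a/2$. If $C$ is large in terms of $C_0$, then Lemma~\ref{lem:main} applies with $\eps^{1/4}$ and $\gamma'$ in place of $\eps$ and $\gamma$.
\end{proof}

\section{Sharpness}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Order the vertices, and let $S$ consist of the last $\frac n{\Delta+1}+1$ of them. Colour each edge that meets $S$ by its earlier end, and give every other edge its own colour. Each colour class has at most $|S|$ edges. In any $K_{\Delta+1}$-factor, some clique has its last two vertices in $S$. The edges from the first vertex of this clique to these two have the same colour.

(b) Let $s:=\lfloor\Delta^2/(32\log m)\rfloor$, so that $1\le s\le m$. Colour each unordered pair $\{i,j\}$ of elements of $\bZ_m$, including those with $i=j$, by $(i+j,\zeta_{ij})$. Here the $\zeta_{ij}$ are independent and uniform in $[s]$.

Fix any map $V(H)\to\bZ_m$, and let $e_\sigma$ be the number of edges whose ends have images with sum $\sigma$. By convexity, $\sum_\sigma\binom{e_\sigma}2\ge e(H)^2/(4m)=\Delta^2m/16$. So the probability that all edges of $H$ receive different colours is at most $\exp(-\sum_\sigma\binom{e_\sigma}2/s)\le m^{-2m}$. There are only $m^m$ maps.

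Each of the at most $m^2$ colours is used on at most $\nu:=64m\log m/\Delta^2$ pairs in expectation, and $\nu\ge16\log m$. By Chernoff's bound, it is used on more than $2\nu$ pairs with probability at most $m^{-5}$. Hence there is an outcome in which no map gives all edges different colours and every colour is used on at most $2\nu$ pairs.

Split $V(K_n)$ into $m$ parts of size at most $\lceil n/m\rceil$, indexed by $\bZ_m$, and give each edge the colour of the pair of parts containing its ends. This colouring has no rainbow copy of $H$, and it is locally $\lceil n/m\rceil$-bounded. Each colour class has at most $2\nu(2n/m)^2\le\frac{600\log m}\Delta\binom n2/e(H)$ edges.
\end{proof}

Two questions remain open. First, the examples that force an exponentially small local bound have few edges when $n$ is large compared with $\Delta$. For $\Delta$-regular \emph{spanning} graphs with $\Delta$ fixed and $n\to\infty$, we know only that the best local bound lies between $e^{-O(\Delta)}n$ and the bound $O(n/\Delta^2)$ from~\cite{SV}. Second, we have not determined the best dependence of $\eps$ on $\gamma$ and $d$.

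\end{document}
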